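\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\tb}{\mathtt{tb}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\slk}{\mathtt{sl}}
\newcommand{\cro}{\mathtt{cr}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xist}{\xi_{\mathrm{st}}}
\newcommand{\txi}{\widetilde{\xi}}
\newcommand{\tT}{\widetilde{T}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exceptional knots of logarithmic complexity}
\author{Claude}
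\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the simplest exceptional knot in the overtwisted contact
$3$-sphere with $d_3$-invariant $d>0$ has crossing number of order
$\log d$. Knots detected by the Legendrian invariant in knot Floer
homology need about $d$ crossings at least. Our examples are hyperbolic
and strongly exceptional; they are the branch sets of involutions on
symplectically fillable graph manifolds. The matching lower bound on the
crossing number holds for all knots and rests on a quantitative version
of the normal form of Colin--Giroux--Honda. Surgery on the examples gives
tight contact structures on hyperbolic manifolds whose homotopy classes
lie far outside the support of Heegaard Floer homology.
\end{abstract}

\maketitle

\section{Introduction}
A Legendrian or transverse knot in an overtwisted contact $3$-manifold is
\emph{exceptional} (or \emph{non-loose}) if it meets every overtwisted
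disc, and \emph{strongly exceptional} if its complement has no Giroux
torsion. These knots escape the $h$-principle, and surgery on them is a
source of tight contact structures. Exceptional unknots in $S^3$ were
classified by Eliashberg and Fraser~\cite{elfr09}. For torus knots, the
first results are due to Geiges and Onaran~\cite{geon20}; they were extended
by Matkovi\v{c}~\cite{matk22} and completed by Etnyre, Min and
Mukherjee~\cite{emm22}. Every knot type in $S^3$ has exceptional Legendrian
realisations~\cite{cemm23}, but beyond torus knots little is known about
the contact structures in which they live.

Let $\xi_d$, $d\in\Z+1/2$, be the overtwisted contact structure on $S^3$ with
$d_3$-invariant~$d$; the normalisation is $d_3(\xist)=-1/2$. Geiges and Onaran
proved that each $\xi_d$ contains an exceptional knot, and they proposed
the simplest such knot as a measure for the complexity of~$\xi_d$.
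We take the crossing number $\cro$ as our notion of simplicity.

\begin{defn}
The \emph{complexity} $\kappa(d)$ of $\xi_d$ is the least crossing number of a
knot type with an exceptional Legendrian realisation in $(S^3,\xi_d)$.
\end{defn}

The available evidence points to linear growth of~$\kappa$.
For the torus knots in~\cite{geon20}, $|d|$ is at most a constant
multiple of the crossing number. More generally, any realisation of $K$
in $\xi_d$ with non-zero LOSS invariant~\cite{loss09} satisfies
$|d+1/2|\leq\cro(K)$, see Lemma~\ref{lem:loss}. Our main result shows that
this evidence is misleading.

\begin{thm}
\label{thm:main}
There is a constant $C>1$ such that, for all $d\geq 3/2$,
\[ \log_C d-1\;\leq\;\kappa(d)\;\leq\;8\log_2 d+30.\]
\end{thm}

The two inequalities follow from the next two theorems.

\begin{thm}
\label{thm:examples}
For every $g\in\N$ there is a hyperbolic knot $K_g$ with
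\[ \cro(K_g)\leq 8\log_2 g+30\]
that has a transverse realisation $T_g$ in $(S^3,\xi_{g+1/2})$, with
self-linking number~$1$, whose contact double branched cover is strongly
symplectically fillable. The knot $T_g$ and all its Legendrian
approximations are strongly exceptional.
\end{thm}

\begin{thm}
\label{thm:bound}
There is a constant $C>1$ with the following property. If a knot type $K$ has
an exceptional Legendrian or transverse realisation in $(S^3,\xi_d)$, then
$|d|\leq C^{\cro(K)+1}$.
\end{thm}

In particular, a given knot type is exceptional in only finitely many
overtwisted contact structures, as asked in~\cite{etny25}. Our concern here is
the rate: by Theorem~\ref{thm:examples}, the exponential in
Theorem~\ref{thm:bound} cannot be replaced by anything smaller.

The phenomenon persists on closed manifolds. Kronheimer and
Mrowka~\cite{krmr97} used gauge theory to confine the fillable contact
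structures on a given manifold to finitely many homotopy classes of plane
fields. Colin, Giroux and Honda~\cite{cgh09} proved finiteness for all tight
structures and asked for effective estimates. The following corollary shows
that the gradings of Floer homology provide no such estimate, even for
hyperbolic manifolds and structures that become fillable in a double cover.

\begin{cor}
\label{cor:closed}
Let $g\geq 100$. For all large $m$, the hyperbolic manifold obtained by
$(-2m)$-surgery on $K_g$ carries a tight contact structure with a strongly
fillable double cover that is not homotopic, as a plane field, to any contact
structure with non-zero Heegaard Floer invariant. In particular, it
is not homotopic to a fillable one.
\end{cor}

The examples come from the link $Y$ of a surface singularity, taken with
the \emph{opposite} orientation. On $-Y$ we write down a contact structure
that is tangent to the Seifert fibres and invariant under complex
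conjugation. Structures tangent to circle fibrations and Seifert fibrations
have been studied by Giroux~\cite{giro01} and Massot~\cite{mass08}, and the use
of a holomorphic $2$-form to produce contact forms goes back to Geiges and
Gonzalo~\cite{gego95}. What we exploit is a mismatch of sizes in the quotient.
The crossing number of the branch knot is governed by the weights of the
plumbing graph, but the $d_3$-invariant by the square of the canonical class,
which can be exponentially larger.

Section~\ref{section:loss} contains the linear bound for the LOSS invariant.
The examples are constructed in Section~\ref{section:arborescent}, and
Theorem~\ref{thm:bound} is proved in Section~\ref{section:bound}.
Corollary~\ref{cor:closed} is the subject of Section~\ref{section:surgery}.
The homotopical invariants of the examples are worked out in
Section~\ref{section:computations}.

\begin{rem}
We have not determined the growth of $\kappa(d)$ for $d\to-\infty$.
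Theorem~\ref{thm:bound} gives a logarithmic lower bound there as well, but the
best upper bounds we know are linear, such as $\kappa(1/2-2n)\leq 2n+1$ from
the $(2,2n+1)$-torus knot~\cite{geon20}.
\end{rem}

\section{The range of the LOSS invariant}
\label{section:loss}
The group $\widehat{HFK}(S^3,K)$ is the homology of a complex generated by the
Kauffman states of a diagram of~$K$, and each crossing contributes $0$ or
$\pm 1$ to the Maslov grading $M$ of a state~\cite{ozsz03}. The symmetry of
knot Floer homology exchanges $M$ with $M-2A$, where $A$ is the Alexander
grading. Hence
\begin{equation}
\label{eqn:range}
|M|\leq\cro(K)\;\;\;\text{and}\;\;\;|M-2A|\leq\cro(K)
\end{equation}
on the support of $\widehat{HFK}$, both for $K$ and for its mirror image.

\begin{lem}
\label{lem:loss}
If a Legendrian realisation of $K$ in $(S^3,\xi)$ has non-zero LOSS
invariant, then $|d_3(\xi)+1/2|\leq\cro(K)$. The same inequality holds if
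$K$ is the binding of an open book supporting~$\xi$.
\end{lem}

\begin{proof}
The LOSS invariant is an element of $HFK^-(-S^3,K)$ with
$M-2A=-d_3(\xi)-1/2$, see~\cite[Theorem~1.6]{ozst10}. Multiplication by $U$
preserves $M-2A$, so the second inequality in~(\ref{eqn:range}) holds on the
support of $HFK^-$, too. A Legendrian approximation of a connected binding
has non-zero LOSS invariant~\cite{vela11}.
\end{proof}

Thus, for $g\geq 100$ the Legendrian approximations of $T_g$ have vanishing
LOSS invariant, and their tightness properties have to be established by other
means.

\section{Exceptional arborescent knots}
\label{section:arborescent}
\subsection{Plumbings and their involutions}
\label{subsection:plumbing}
Let $\Delta$ be a tree with $s\geq 2$ vertices $v$, weighted by
integers~$e_v$. Let $P$ be the corresponding plumbing of disc bundles over
spheres $E_v$ with $E_v^2=e_v$, and set $Y=\partial P$. We assume throughout
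that the intersection form of $P$ is negative definite and unimodular, so that
$Y$ is a homology sphere.

Two classes in $H_2(P)$ will be needed. The \emph{canonical class} $\bfk$ is
defined by $\bfk\cdot E_v=-e_v-2$. The \emph{Wu class} $\bfw$ is the unique
characteristic class that is a sum of distinct spheres~$E_v$; no two of these
are adjacent~\cite{neum80}. Define integers $n_v$ by
\[ \bfk=-\sum_v(n_v+1)E_v.\]
With $u\sim v$ denoting adjacency, the definition of $\bfk$ becomes
\begin{equation}
\label{eqn:adjunction}
e_vn_v+\sum_{u\sim v}n_u=2-\deg v.
\end{equation}

The manifold $Y$ is made up of a piece $S_v\times S^1$ for each vertex and a
piece $T^2\times[0,1]$ for each edge. Here $S_v$ is the Riemann sphere, with
coordinate~$\zeta$, from which small discs around real points $p_u$,
$u\sim v$, have been removed. The fibre coordinate $t\in\R/2\pi\Z$ and the
complex orientation of $S_v$ give the orientation of~$Y$. Choose integers $c_u$
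with $\sum_{u\sim v}c_u=e_v$. Near the boundary component around $p_u$ we use
coordinates $(z,\theta_u,\theta_v)$ defined by
\[ \zeta-p_u=\mathrm{const}\cdot\rme^{z+\rmi\theta_u},\;\;\;
\theta_v=t+c_u\theta_u,\]
with a positive constant. These coordinates extend over the adjacent
$T^2\times[0,1]$, with $z=1$ on the side of $v$ and $z=0$ on the side of~$u$.
On the side of $u$, the angles $\theta_u,\theta_v$ exchange their roles and $z$
changes sign. The form $dz\wedge d\theta_u\wedge d\theta_v$ is positive.

Complex conjugation defines an involution $\iota$ of~$P$. On $Y$ it is given by
\[ (\zeta,t)\longmapsto(\overline{\zeta},-t),\;\;\;
(z,\theta_u,\theta_v)\longmapsto(z,-\theta_u,-\theta_v).\]
The quotient $P/\iota$ is the $4$-ball. The branch surface is obtained by
plumbing unknotted bands with $e_v$ half twists according to $\Delta$ and
pushing the result into the ball, see \cite{mont78,sieb80}. Its boundary is an
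arborescent knot, whose standard diagram has $\sum_v|e_v|$ crossings. We orient
$S^3=Y/\iota$ as the quotient of $-Y$, and we write $K_{\Delta}$ for the
branch knot in this oriented $3$-sphere.

\begin{prop}
\label{prop:quotient}
Suppose that $n_v>0$ for all~$v$. Then $K_{\Delta}$ has a transverse
realisation $T$ in a contact structure $\xi$ on $S^3$ whose contact double
branched cover is strongly fillable, and
\begin{equation}
\label{eqn:invariants}
d_3(\xi)=\frac{1}{8}\bigl(\bfw^2-\bfk^2\bigr)+\frac{1}{2},\;\;\;
\slk(T)=1-s-\bfw^2.
\end{equation}
\end{prop}

The proof occupies the next subsection, except for the
formulas~(\ref{eqn:invariants}), which are derived in
Section~\ref{section:computations}.

\subsection{An invariant contact structure}
\label{subsection:invariant}
Let $b\colon[0,1]\to[0,1]$ be a non-decreasing function, equal to $0$ near $0$
and to $1$ near~$1$, and put $a=1-b$. Define a nowhere vanishing vector field
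$X$ on $Y$ by
\[ X=\partial_t\;\;\text{on $S_v\times S^1$},\;\;\;
X=a(z)\,\partial_{\theta_u}+b(z)\,\partial_{\theta_v}\;\;
\text{on $T^2\times[0,1]$}.\]

\begin{lem}
\label{lem:alpha}
There is an $\iota$-invariant $1$-form $\alpha$ on $Y$ with
$\alpha\wedge d\alpha<0$ and $\alpha(X)=0$.
\end{lem}

\begin{proof}
Fix a vertex $v$ and set $m_u=n_u+c_un_v$ for $u\sim v$.
By~(\ref{eqn:adjunction}) we have $\sum_u(m_u+1)=2$. Therefore
\[ \beta=\pm\prod_{u\sim v}(\zeta-p_u)^{-m_u-1}\,d\zeta\]
has neither zeros nor poles on~$S_v$, the point at infinity included.
Conjugation sends $\beta$ to~$\overline{\beta}$. Multiplying $\beta$ by a nowhere
vanishing function, and keeping this symmetry, we may arrange that
\[ \beta=\pm\rme^{-\rmi m_u\theta_u}(dz+\rmi\,d\theta_u)\]
near each boundary component. Write $\beta=\beta_1+\rmi\beta_2$, and on
$S_v\times S^1$ define
\[ \alpha=\re\bigl(\rme^{-\rmi n_vt}\beta\bigr)
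=\cos(n_vt)\,\beta_1+\sin(n_vt)\,\beta_2.\]
Then $\alpha\wedge d\alpha=-n_v\,dt\wedge\beta_1\wedge\beta_2<0$. Near the
boundary we have $\alpha=\pm(\cos\psi\,dz+\sin\psi\,d\theta_u)$, where
$\psi=n_u\theta_u+n_v\theta_v$.

On $T^2\times[0,1]$ define
\[ \alpha=\pm\bigl(\cos\psi\,dz+\sin\psi\,(b\,d\theta_u-a\,d\theta_v)\bigr).\]
Here one computes
\[ \alpha\wedge d\alpha=-\bigl(n_ua+n_vb+b'\sin^2\psi\bigr)\,
dz\wedge d\theta_u\wedge d\theta_v<0.\]
Up to sign, this form agrees at both ends with the forms on the adjacent
pieces. As $\Delta$ is a tree, the signs can be chosen one piece at a time so
that they match. Invariance under $\iota$ and the equation $\alpha(X)=0$
are visible in the formulas.
\end{proof}

Thus $\txi=\ker\alpha$ is a positive contact structure on~$-Y$. The next
argument follows the pattern of the fillings with disconnected boundary
in~\cite{mcdu91} and~\cite{elth98}.

\begin{lem}
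\label{lem:fillable}
The contact manifold $(-Y,\txi)$ is strongly fillable.
\end{lem}

\begin{proof}
We first construct a positive contact form $\lambda$ on $Y$ with
$\lambda(X)>0$. Since $\Delta$ is negative definite, there are numbers $r_v>0$
with $e_vr_v+\sum_{u\sim v}r_u<0$ for all~$v$. On $T^2\times[0,1]$ take
\[ \lambda=f_u(z)\,d\theta_u+f_v(z)\,d\theta_v.\]
Here $f_u$ is close to $r_u$ and equal to it near $z=0$, and $f_v$ is close to
$r_v$ and equal to it near $z=1$. We require $f_u'\geq 0\geq f_v'$, with at
least one strict inequality at each point. This is a positive contact form. Near
$\partial S_v\times S^1$ it has the shape $r_v\,dt+\gamma$, where
\[ \int_{\partial S_v}\gamma=-2\pi\sum_{u\sim v}\bigl(f_u(1)+c_ur_v\bigr)>0.\]
So $\gamma$ extends over $S_v$ with $d\gamma>0$, and this defines~$\lambda$.

The flow of $X$ preserves a positive volume form, whose contraction with $X$ is
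a closed $2$-form~$\omega$. For small $\delta>0$, the form
$\omega+\delta\,d(x\lambda)$ is symplectic on $[0,1]\times Y$, where $x\in[0,1]$.
It is positive on $\ker\lambda$ along $\{1\}\times Y$. For small
$\varepsilon>0$, the form $\alpha-\varepsilon\lambda$ is a positive contact form
on $-Y$ and defines a structure isotopic to~$\txi$. It is negative on $X$, so
$(\alpha-\varepsilon\lambda)\wedge\omega$ is positive on $-Y$. Hence
$[0,1]\times Y$ is a weak filling of its two boundary components. Capping off
$\{1\}\times Y$ by~\cite{elia04,etny04}, we obtain a weak filling of
$(-Y,\txi)$. Since $Y$ is a homology sphere, this can be deformed into a strong
filling~\cite{ohon99}.
\end{proof}

Along the fixed circle $\tT$ of~$\iota$, the invariant form $\alpha$ vanishes on
the $(-1)$-eigenspace of~$d\iota$. So $\tT$ is transverse to~$\txi$. By the
equivariant neighbourhood theorem, near $\tT$ the involution is the rotation
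through $\pi$ in a standard neighbourhood of a transverse knot. It follows that
$(-Y,\txi)$ is the contact double cover of a contact manifold $(S^3,\xi)$,
branched along a transverse realisation $T$ of~$K_{\Delta}$. This proves the
first part of Proposition~\ref{prop:quotient}.

\subsection{A family of trees}
\label{subsection:trees}
Let $q\geq 1$, and choose integers $a_q\geq 1$ and $a_1,\ldots,a_{q-1}\geq 2$.
Consider the sequence
\[ (\mu_1,\ldots,\mu_N)=(\underbrace{2^q,\ldots,2^q}_{a_q},\ldots,
\underbrace{4,\ldots,4}_{a_2},\underbrace{2,\ldots,2}_{a_1},1,1).\]
In the negative definite diagonal lattice with basis
$x_1,\ldots,x_N,y_1,y_2,y_3$, put $E_N=x_N$ and, for $i<N$,
\[ E_i=\begin{cases}
x_i-x_{i+1} & \text{if $\mu_{i+1}=\mu_i$},\\
x_i-x_{i+1}-x_{i+2} & \text{if $\mu_{i+1}=\mu_i/2$}.
\end{cases}\]
Each $E_i$ with $i<N$ has intersection number $1$ with exactly one $E_j$,
$j>i$, and is orthogonal to the others with $j>i$. So these classes form a
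tree~$\Delta_0$. It is the embedded resolution graph of a plane curve branch
with multiplicity sequence~$(\mu_i)$. Its boundary is $S^3$, and a regular fibre
over $E_N$ is an algebraic knot of genus
\begin{equation}
\label{eqn:genus}
g=\sum_{i=1}^N\frac{\mu_i(\mu_i-1)}{2}.
\end{equation}

Now replace $E_N$ by the four classes
\[ E=x_N-2y_1-y_2-y_3,\;\;\;A=y_1-y_2-y_3,\;\;\;B=y_2-y_3,\;\;\;D=y_3.\]
Their squares are $-7,-3,-2,-1$. The class $D$ is adjacent to $E$, $A$
and~$B$, and $E$ takes the place of $E_N$ in~$\Delta_0$. We obtain a tree
$\Delta$ with $s=N+3$ vertices. Its vertices form a basis of the diagonal
lattice, so it is negative definite and unimodular.

\begin{lem}
\label{lem:trees}
For this tree, all $n_v$ are positive, $\bfk^2=-s-8g$, and $\bfw^2=-s$.
\end{lem}

This is verified in Section~\ref{subsection:compute-trees}.

\begin{lem}
\label{lem:digits}
Every $g\in\N$ arises in~{\rm(\ref{eqn:genus})} with all $a_j\leq 7$ and
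$q\leq 1+\frac{1}{2}\log_2g$.
\end{lem}

\begin{proof}
Equation~(\ref{eqn:genus}) reads $g=\sum_ja_jt_j$ with $t_j=2^{j-1}(2^j-1)$.
We have $t_1=1$, $t_{j+1}\leq 6t_j$ and $t_j\geq 4^{j-1}$. Let $q$ be maximal
subject to
\[ g\geq t_q+2(t_1+\cdots+t_{q-1}).\]
The difference between the two sides is less than $t_q+t_{q+1}\leq 7t_q$. Its
greedy expansion in $t_q,\ldots,t_1$ uses $t_q$ at most six times and each other
$t_j$ at most five times. The bound on $q$ follows from $g\geq t_q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:examples}}
Choose the tree $\Delta$ as in Lemma~\ref{lem:digits}, and set
$K_g=K_{\Delta}$. Since $N\leq 7q+2$, we have
\[ \cro(K_g)\leq\sum_v|e_v|=2(N-1)+q+13\leq 15q+15\leq 8\log_2g+30.\]
By Proposition~\ref{prop:quotient} and Lemma~\ref{lem:trees}, the knot $K_g$ has
a transverse realisation $T_g$ with $\slk=1$ and strongly fillable double
branched cover, in a contact structure with $d_3=g+1/2$. This value differs from
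$d_3(\xist)$, so the structure is~$\xi_{g+1/2}$.

The preimage of a Giroux torsion domain in $S^3\setminus T_g$ would contain a
torsion domain in the branched cover. By a theorem of Gay~\cite{gay06}, this is
incompatible with strong fillability. So $T_g$ is strongly exceptional. A
compact set in the complement of a Legendrian approximation $L$ is disjoint from
a sufficiently close transverse push-off of~$L$, which is transversely isotopic
to~$T_g$. Hence $L$ is strongly exceptional, too.

It remains to prove hyperbolicity. The torus belonging to the edge between $E$
and $D$ splits $Y$ into the exterior of a non-trivial algebraic knot and the
exterior of a trefoil. So $Y$ is irreducible and toroidal; in particular, $K_g$
is prime. By the theorem of Bonahon and Siebenmann,
see~\cite[Theorem~1.5]{fugu09}, a prime arborescent knot that is not hyperbolic
bounds a single unknotted band or is, up to reflection, a pretzel knot
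$P(p_1,p_2,p_3,-1)$. Its double branched cover is then a Seifert manifold over
$S^2$ with at most three singular fibres, and homology spheres of this kind are
atoroidal.\qed

\begin{ex}
For $g=1$ the sequence is $(2,1,1)$. The tree $\Delta$ has two adjacent vertices
of weights $-7$ and $-1$, each carrying two leaves of weights $-2$ and~$-3$.
The knot $K_1$ has at most $18$ crossings and lives in~$\xi_{3/2}$.
\end{ex}

\section{An upper bound for the $d_3$-invariant}
\label{section:bound}
In this section we prove Theorem~\ref{thm:bound}. By the argument just given,
Legendrian approximations of exceptional transverse knots are exceptional. So
we consider an exceptional Legendrian realisation $L$ of $K$ in $(S^3,\xi)$. Set
$n=\cro(K)+1$. The word `bounded' and the symbol $O$ refer to constants
independent of $K$ and~$L$.

As in~\cite{cgh09}, we minimise the twisting along the $1$-skeleton of a
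triangulation and find that $\xi$ is tangent to a line field outside a region of
small complexity. We then remove all but an exponential amount of twisting
without changing the homotopy class. We use freely the theory of convex surfaces
and bypasses~\cite{giro91,hond00} and the uniqueness of tight structures on the
$3$-ball~\cite{elia92}.

\subsection{Handle decompositions}
By~\cite[Section~7]{hala01}, the knot $K$ lies in the $1$-skeleton of a linear
triangulation of a convex polyhedron with $O(n)$ tetrahedra. Central projection
and coning turn this into a triangulation of the round $3$-sphere by $O(n)$
geodesic simplices.

Let $H$ be a neighbourhood of the $1$-skeleton, made up of balls around the
vertices and $1$-handles $D^2\times[0,1]$ along the edges. The handles along $K$
form a solid torus~$V$. Fix an edge $e_0$ of~$K$. We call
$\partial D^2\times[0,1]$ the \emph{tube} of an edge, and the segments
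$\{*\}\times[0,1]$ its \emph{rulings}. The triangles meet the complement of $H$
in discs, called \emph{faces}, which meet the tubes in rulings. The faces cut
the complement of $H$ into balls, called \emph{cells}. The boundary of a cell
meets the tubes in six \emph{strips}.

On the boundary sphere of each vertex ball we fix a simple closed curve that
crosses every attaching disc along a diameter and has a bounded number of arcs
in each cell. For instance, take the boundary of a neighbourhood of a spanning
tree in the link of the vertex, and push a finger through each attaching disc.

\begin{defn}
\label{defn:adapted}
A contact structure on $S^3$ is \emph{adapted} if the following holds.
\begin{itemize}
\item[(i)] The surface $\partial H$ is convex. Its dividing set agrees with the
fixed curves on the vertex spheres. On the tube of an edge $e$ it consists of
two helices making $t_e$ turns relative to the rulings, with the sign convention
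that stabilising the core lowers~$t_e$. For $e\neq e_0$ we require $t_e\leq -1$,
and also $t_e\geq -2$ if $e\subset K$.
\item[(ii)] $V$ is a standard neighbourhood of a Legendrian knot, and $H$ is
obtained from $V$ by adding contact $0$- and $1$-handles.
\item[(iii)] The faces are convex with Legendrian boundary, and the cells are
tight.
\end{itemize}
An edge is \emph{long} if $|t_e|>10$. We also allow a \emph{meridional}
variant, in which $V$ is obtained from a standard neighbourhood with
$t_{e_0}>10$ by attaching a bypass along a ruling of the tube of~$e_0$. The
dividing set on that tube then consists of a meridian and two boundary-parallel
arcs, and we put $t_{e_0}=0$. The \emph{size} of an adapted structure is
$n+\sum_e|t_e|$.
\end{defn}

\begin{lem}
\label{lem:size}
An adapted contact structure of size $m$ has $|d_3|=O(m^2)$.
\end{lem}

\begin{proof}
The faces carry $O(m)$ dividing arcs and no closed dividing curves. In each
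component of the complement of the dividing set of a face, join the points of
$\Gamma_{\partial H}$ on its boundary by a tree. These trees cut the faces into
discs with a single dividing arc each. Realise them as Legendrian graphs and add
their standard neighbourhoods to~$H$, obtaining~$H^+$. The complement of $H^+$
is cut into tight balls by discs that meet the dividing set twice. So $H^+$ and
its complement are contact handlebodies, and the dividing set on $\partial H^+$
is the binding of a supporting open book~\cite{giro02,tori00}.

In the meridional variant, $V$ is the union of a standard neighbourhood and a
basic slice. By stabilising the core with the sign of this slice, we may assume
that the bypass is attached when $t_{e_0}$ is bounded. A bypass consists of a
contact $1$-handle and a contact $2$-handle. Transferring the $2$-handle to the
complement of~$H^+$, where it becomes a $1$-handle, we again obtain two contact
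handlebodies. This changes the dividing set by a local modification of bounded
complexity.

In either case the binding is isotopic to a geodesic polygon with $O(m)$ sides.
This remains true after we make it connected by positive stabilisations across
the bands of the page. Its crossing number is therefore $O(m^2)$, and
Lemma~\ref{lem:loss} applies.
\end{proof}

\subsection{Spirals}
The structure $\xi$ is isotopic to an adapted one in which the complement of $V$
is tight. Indeed, take for $V$ a standard neighbourhood of~$L$, with all surplus
twisting placed on~$e_0$, and for the other handles standard neighbourhoods of
points and of sufficiently stabilised Legendrian arcs. Condition (iii) is then
achieved by Legendrian realisation. Among all adapted structures isotopic to
$\xi$ with tight complement of~$V$, choose one of minimal size, and call it
$\xi$ again.

By Giroux flexibility we may take the rulings of the long tubes to be
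Legendrian. If $e$ is long and $t_e<0$, we identify its $1$-handle with a piece
of the \emph{standard cylinder}
\[ \bigl(D^2\times\R,\;\ker(\cos z\,dx-\sin z\,dy)\bigr).\]

No cell contains a bypass attached along a ruling of a long tube. For we could
add such a bypass to~$H$. If $t_e<0$, this destabilises the core and raises
$t_e$ by~$1$. If $t_e>0$, then $e=e_0$, and the bypass lemma for
tori~\cite{hond00} shows that we pass to the meridional variant. In both cases
the size decreases and the complement of $V$ stays tight.

Let $B$ be a cell, with corners rounded. Its dividing set $\Gamma_B$ is
connected, since $B$ is tight. Let $\gamma$ be the middle ruling of a strip of
$B$ in a long tube, and let $q_1,\ldots,q_r$ be the points of
$\gamma\cap\Gamma_B$ in their order along~$\gamma$.

\begin{lem}
\label{lem:spiral}
The curve $\Gamma_B$ is a double spiral: $\Gamma_B\setminus\gamma$ consists of
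parallel arcs from $q_i$ to $q_{i+2}$, $1\leq i\leq r-2$, and two arcs joining
$q_1$ to $q_2$ and $q_{r-1}$ to~$q_r$. It has the same handedness as the
dividing set on the boundary of the standard cylinder.
\end{lem}

\begin{proof}
Consider a subarc of $\gamma$ through three consecutive points~$q_i$. Of the two
abstract bypass attachments along it, one from each side of $\partial B$,
exactly one keeps $\Gamma_B$ connected and hence is trivial. Trivial bypasses
always exist~\cite{hond02}. So the attachment from inside $B$ must be the
non-trivial one.

Slit $\partial B$ open along~$\gamma$. This gives a disc containing $r$ disjoint
arcs. Since $\Gamma_B$ is connected, an outermost arc joins some $q_i$ to
$q_{i+1}$ on the same side of~$\gamma$, and there is at most one such arc for
each~$i$. If $1<i<r-1$, the configurations for the triples
$(q_{i-1},q_i,q_{i+1})$ and $(q_i,q_{i+1},q_{i+2})$ are mirror images, so one of
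them admits a trivial bypass from inside. Hence there are only two outermost
arcs, one at each end of~$\gamma$, and all the arcs are parallel. This is the
double spiral.

On the standard cylinder, the bypass attachment from outside is a
destabilisation and removes one turn of the spiral. So for this handedness the
trivial attachments are those from outside, and for the opposite handedness they
are those from inside.
\end{proof}

An outermost dividing arc of a face that lies along a long tube, away from its
ends, would after edge rounding join two points $q_i,q_{i+1}$ with $1<i<r-1$.
Thus each face has a bounded number of outermost arcs. Consequently, all but
boundedly many of its dividing arcs lie in a bounded number of \emph{bands}, that
is, rectangles that run from a long tube to a long tube and are traversed by
parallel dividing arcs. By Giroux flexibility, we rule each band by Legendrian
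arcs transverse to the dividing arcs, in continuation of the rulings of the
tubes.

Let $U\subset\partial B$ be the union of the bands and the strips in long tubes.
The \emph{length} of an arc in $\Gamma_B$ is the number of pieces into which it
is cut by the boundaries of the faces.

\begin{lem}
\label{lem:annuli}
There is a bounded number of disjoint annuli in~$U$, each running through at
most six strips, such that the part of $\Gamma_B$ outside these annuli has
bounded length. Each annulus, with its rulings and characteristic foliation, is
isomorphic to a piece $\partial D^2\times[z_0,z_1]$ of the boundary of the
standard cylinder.
\end{lem}

\begin{proof}
Call a point of $\Gamma_B\cap U$ \emph{deep} if the ruling through it meets
$\Gamma_B$ at least five more times on either side. The deep points form a
bounded number of arcs, and the rest of $\Gamma_B$ has bounded length.

Suppose that a deep arc $\sigma$ passes through strips at least seven times.
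Then it returns to some strip after at most six passages. By
Lemma~\ref{lem:spiral}, the subarc $\sigma_0$ in between runs from some $q_i$ to
$q_{i\pm2}$. Since $\sigma_0$ is deep, the continuation of $\Gamma_B$ runs
parallel to $\sigma_0$ within~$U$, two strands away. By induction in both
directions, all of $\sigma$ winds around a ruled annulus in $U$ that runs
through at most six strips, and in which $\Gamma_B$ consists of two parallel
spirals. If two such annuli share a full turn, their union is again an annulus
of this kind. After forming these unions and trimming a bounded number of turns,
we may assume that the annuli are disjoint.

On such an annulus, let $\vartheta\in\R/2\pi\Z$ label the rulings, and let
$\psi$ be the angle between $\xi$ and $\partial B$, which is strictly monotone
along the rulings. Along a circle transverse to the rulings, $\psi$ has degree
$\pm1$. The handedness in Lemma~\ref{lem:spiral} says that the sign is the same
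as on the standard cylinder. With suitable orientations, $z=\psi+\vartheta$ is
then a real-valued function. Trim the annulus to lie between two levels of~$z$.
The coordinates $(\vartheta,z)$ give the required isomorphism.
\end{proof}

\subsection{Untwisting}
In each face choose a bounded number of disjoint sub-bands, each lying between
two dividing arcs and contained in annuli of both adjacent cells, which together
contain all but boundedly many dividing arcs. We call them \emph{free bands}.

On each long edge, \emph{mark} the following heights: the two ends, the corners
of the free bands, and the top and bottom of each component of the complement of
the annuli in a strip. There are $M=O(n)$ marks in all. Let $\tau(h)\geq0$ be the
number of full turns that $\xi$ makes around a ruling, relative to the tube,
between the initial end of the edge and the height~$h$. We may assume that
$\tau$ is independent of the ruling. It is strictly increasing.

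Consider the following conditions on a real function $\chi$ on the set of marks.
\begin{itemize}
\item[(a)] $\chi$ vanishes at the initial end of each long edge.
\item[(b)] $\chi(h)=\chi(h')$ if $[h,h']$ is a maximal interval in a side of a
face that is not covered by free bands, or the range of heights of a component
of the complement of the annuli in a strip.
\item[(c)] The increments of $\chi$ along the two ends of a free band are equal.
\item[(d)] $\chi$ is non-decreasing along each long edge.
\end{itemize}
The function $\tau$ satisfies (a), (c) and (d), and it satisfies (b) up to
bounded errors.

\begin{lem}
\label{lem:cramer}
There is an integer-valued function $\chi$ satisfying {\rm(a)--(d)} such that
$\tau-\chi$ is strictly increasing along each long edge and at most $2^{O(n)}$.
\end{lem}

\begin{proof}
Replace the equations (b) by the inhomogeneous ones that $\tau$ satisfies
exactly. Together with (a), (c) and (d), they define a polyhedron in $\R^M$ that
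contains $\tau$ and contains no line. Its recession cone is the solution set of
(a)--(d). Each condition has at most four non-zero coefficients, all equal
to~$\pm1$. By Hadamard's inequality, all minors of the system are at most~$2^M$
in absolute value. By Cramer's rule, the vertices of the polyhedron have entries
$O(M2^M)$, and the extremal rays of the cone are spanned by integer vectors with
entries at most~$2^M$.

Write $\tau=\tau_0+\sum_i\lambda_iR_i$, where $\tau_0$ is a convex combination of
vertices, the $R_i$ are at most $M$ of those integer vectors, and $\lambda_i>0$.
Then $\chi=\sum_i(\lceil\lambda_i\rceil-1)R_i$ has the required properties.
\end{proof}

We convert $\chi$ into an angle function~$\varphi$, taken modulo~$2\pi$. On a
long tube, $\varphi$ interpolates $2\pi\chi$ between the marks, linearly as a
function of~$\tau$. By (c), we can extend it over each free band by
interpolating linearly between the two ends. By (a) and (b), we can set it equal
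to zero on the rest of $\partial H$ and of the faces, and it then vanishes on
the boundary of each cell outside the annuli. After smoothing, $\varphi$ is
non-decreasing along the rulings, and it increases strictly more slowly than the
angle of~$\xi$.

The annuli of a cell bound disjoint \emph{prisms} $D^2\times[z_0,z_1]$ in that
cell. The rulings extend to a line field $\ell$ on the prisms, on a
neighbourhood of the bands and long tubes, and on the long $1$-handles with
$t_e<0$. Outside the prisms, $\ell$ is tangent to~$\xi$. Extend $\varphi$ over
these regions with the same monotonicity properties, and so that it vanishes on
the top and bottom of each prism. Like any angle of rotation about~$\ell$, the
function $\varphi$ changes sign with the local orientation of~$\ell$. The set
\[ \Sigma=\{\varphi=\pi\}\]
is nevertheless well defined, and after a small perturbation it is a surface
transverse to~$\ell$.

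\begin{lem}
\label{lem:prisms}
The structure $\xi$ is homotopic, relative to $H$ and the faces, to a plane
field $\eta$ that equals $\ker(\cos z\,dx-\sin z\,dy)$ on each prism. If on the
prisms of a cell we replace $z$ by $z-\varphi$, the resulting plane field on
that cell is again homotopic, relative to the boundary, to a tight contact
structure.
\end{lem}

\begin{proof}
Consider non-singular vector fields on a ball with a connected dividing set
$\Gamma$, subject to the following boundary condition: the field points outwards
on $R_+$ and inwards on $R_-$, and along $\Gamma$ it is not a negative multiple
of the tangent vector of $\Gamma=\partial R_+$. This condition is contractible.
A tight ball is modelled on a round ball in the standard~$\R^3$. So its homotopy
class is that of a \emph{product field}, whose flow lines are arcs from $R_-$
to~$R_+$.

On a prism, the field $\cos z\,\partial_x-\sin z\,\partial_y$ is a product field
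tangent to the top and bottom discs. The boundary of each of these discs meets
$\Gamma_B$ twice, so the remaining pieces of $B$ are balls with connected
dividing sets. We can therefore extend the field to a product field on~$B$.
This proves the first claim. If we replace $z$ by $z-\varphi$, which is
still strictly increasing and unchanged modulo $2\pi$ on the top and bottom
discs, we still have a product field. This proves the second claim.
\end{proof}

\begin{lem}
\label{lem:positive}
If $e_0$ is long and $t_{e_0}>0$, then $\chi$ vanishes along~$e_0$.
\end{lem}

\begin{proof}
Otherwise, a component $\Sigma_0$ of $\Sigma$ has $j\geq1$ boundary circles,
which are meridians of the tube of~$e_0$. Since $\eta$ contains~$\ell$, it cuts
out a non-singular line field on~$\Sigma_0$. On the standard cylinder, the
corresponding line field makes $-1$ turn relative to the tangent of a meridian,
and so has index~$0$. On the tube of $e_0$ the dividing helices have the
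opposite handedness. So there it makes $+1$ turn and has index~$2$. By the
Poincar\'e--Hopf theorem, capping off $\Sigma_0$ gives a connected closed
surface of Euler characteristic~$2j$. Hence $j=1$ and $\Sigma_0$ is a disc. The
other edges of $K$ are not long, so this disc lies in the complement of~$K$.
But a meridian is not null-homologous there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
Let $\eta'$ be the plane field obtained by rotating $\eta$ backwards about $\ell$
through the angle~$\varphi$. By Lemma~\ref{lem:positive}, it is defined on all
of~$S^3$. Near $H$ and the faces it is a contact structure, because it still
turns strictly monotonically about~$\ell$. Its dividing sets arise from those of
$\xi$ by removing turns from the helices and pairs of parallel arcs from the
bands. By Lemma~\ref{lem:prisms}, it is homotopic to a contact structure $\xi'$
with tight cells, which is adapted in the sense of
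Definition~\ref{defn:adapted}. By Lemma~\ref{lem:cramer}, the size of $\xi'$
is~$2^{O(n)}$. Lemma~\ref{lem:size} now gives $|d_3(\xi')|\leq2^{O(n)}$.

It remains to show that $\eta$ and $\eta'$ are homotopic. The surface $\Sigma$ is
closed and embedded in~$S^3$, hence two-sided, so $\ell$ can be oriented
along~$\Sigma$. After a homotopy, $\varphi$ vanishes outside a neighbourhood
$\Sigma\times[0,2\pi]$, where it is the second coordinate. Trivialise $TS^3$ so
that the normal vector of $\eta$ is the north pole of~$S^2$. Then $\ell$ gives a
map $u$ from $\Sigma\times[0,2\pi]$ to the equator~$S^1$, which we may assume to
be independent of~$\varphi$. The normal vector of $\eta'$ is the composition of
$(u,\varphi)$ with the map
\[ S^1\times[0,2\pi]\longrightarrow S^2\]
that rotates the north pole about the axis $u$ through the angle~$-\varphi$. The
two halves $\varphi\leq\pi$ and $\varphi\geq\pi$ cover $S^2$ with opposite
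orientations. So this map has degree zero and is homotopic to the constant map
relative to the boundary. Thus $\eta'$ is homotopic to~$\eta$, and
$d_3(\xi)=d_3(\xi')$.\qed

\section{Legendrian surgeries}
\label{section:surgery}
\begin{proof}[Proof of Corollary~\ref{cor:closed}]
For large $m$, the manifold $Y_m$ obtained by $(-2m)$-surgery on $K_g$ is
hyperbolic by Thurston's Dehn surgery theorem. Let $L$ be a Legendrian
approximation of $T_g$ with $\tb(L)=1-2m$. Since $\slk(T_g)=1$, it has
$\rot(L)=-2m$. Let $\eta_m$ be the contact structure on $Y_m$ obtained by
Legendrian surgery on~$L$.

For large~$m$, this surgery is the admissible transverse surgery of slope $-2m$
in a standard neighbourhood of~$T_g$, see~\cite[Section~3]{baet13}. The
unbranched double cover of $(Y_m,\eta_m)$ is therefore the admissible surgery of
slope $-m$ on the lift of $T_g$ to $(-Y,\txi)$, and this is again a Legendrian
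surgery. So the double cover is strongly fillable, and $\eta_m$ is tight.

The surgery cobordism has signature~$-1$, Euler characteristic $1$ and
$c_1^2=-2m$. Hence
\[ d_3(\eta_m)=g+\frac{1}{2}+\frac{1-2m}{4},\]
and $\eta_m$ lies in the $\mathrm{Spin}^c$ structure with label~$0$. The
invariant of any contact structure homotopic to $\eta_m$ lies in
$\widehat{HF}(-Y_m,0)$ in degree~\cite{ozsz05}
\[ -d_3(\eta_m)-\frac{1}{2}=\frac{2m-1}{4}-(g+1).\]
By the large surgery formula~\cite{ozsz04}, applied to the mirror image
of~$K_g$, this group is the homology of a complex whose generators have degrees
$(2m-1)/4+M$ or $(2m-1)/4+M-2A$. Here $(M,A)$ ranges over the support of
$\widehat{HFK}$. By~(\ref{eqn:range}), the group vanishes in the relevant degree
as soon as $g+1>\cro(K_g)$, which is the case for $g\geq100$. Finally, weakly
fillable structures on a rational homology sphere have non-zero
invariant~\cite{ozsz04b}.
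\end{proof}

The proof shows that the degree of $\eta_m$ misses the support of Floer homology
by at least $g-8\log_2g-29$.

\section{Some computations}
\label{section:computations}
We now derive the formulas~(\ref{eqn:invariants}) and prove
Lemma~\ref{lem:trees}.

\subsection{Branched covers}
Let $T$ be a transverse realisation of a knot $K$ in an arbitrary contact
structure $\xi$ on~$S^3$, and let $\txi$ be the contact structure on the double
branched cover. Then
\begin{equation}
\label{eqn:ito}
d_3(\txi)=2d_3(\xi)-\frac{3}{4}\sigma(K)-\frac{1}{2}\slk(T),
\end{equation}
where the right-handed trefoil has signature $\sigma=-2$. For $\xi=\xist$ this
is a theorem of Ito~\cite{ito15}.

To deduce the general case, observe that stabilising $T$ amounts to a connected
sum with the unknot of self-linking number $-3$ in~$\xist$. This raises both
sides of~(\ref{eqn:ito}) by~$1$. So we may assume that $\slk(T)$ is realised by
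$K$ in~$\xist$, and that $\xi$ and $\xist$ agree near~$T$. Equality of the
self-linking numbers implies that the two plane fields are homotopic, relative
to a neighbourhood of~$T$, outside a ball disjoint from~$T$. A modification in
this ball that changes $d_3(\xi)$ by $j$ changes $d_3(\txi)$ by~$2j$. This
proves~(\ref{eqn:ito}).

\subsection{The invariants of the quotient}
We return to the setting of Proposition~\ref{prop:quotient}. The plumbing $P$ is
a complex surface whose first Chern class is dual to~$-\bfk$. It has
signature $-s$ and Euler characteristic $s+1$. Up to homotopy, the vector field
$X$ is obtained by applying the complex structure $J$ to the outward normal
of~$P$. So a plane field on $Y$ transverse to $X$ has $d_3=(\bfk^2+s-2)/4$. The
structure $\txi$ is homotopic to such a plane field, namely
$\ker(\alpha-\varepsilon\lambda)$. The $d_3$-invariant is independent of the
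coorientation and changes sign with the orientation of the manifold. Hence
\begin{equation}
\label{eqn:upstairs}
d_3(\txi)=\frac{1}{4}\bigl(2-\bfk^2-s\bigr).
\end{equation}

Let $F\subset P$ be the fixed surface of~$\iota$, let $F'\subset B^4$ be its
image, and write $\overline{K}=\partial F'$ for the mirror image
of~$K_{\Delta}$. Denote by $e(F)$ and $e(F')=2e(F)$ the normal Euler numbers
relative to the Seifert framings. By Gordon and Litherland~\cite{goli78}, the
Goeritz form $G$ on $H_1(F')$ is the intersection form of~$P$, and
\[ \sigma(\overline{K})=-s+\frac{1}{2}e(F'),\;\;\;
e(F')=-\frac{1}{2}G\bigl([\overline{K}],[\overline{K}]\bigr).\]
The cores of the bands that occur in $\bfw$ are disjoint, and their union is
dual to the first Stiefel--Whitney class of~$F'$. Cutting along them makes $F'$
orientable. So $\overline{K}$ is homologous to twice the sum of these cores,
suitably oriented. This gives $e(F)=-\bfw^2$ and the formula of Neumann and
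Siebenmann~\cite{neum80,sieb80},
\begin{equation}
\label{eqn:signature}
\sigma(K_{\Delta})=s+\bfw^2.
\end{equation}
Positivity of the $n_v$ is not needed for~(\ref{eqn:signature}).

The surface $F$ is totally real and has Euler characteristic $1-s$. Along
$\partial F=\tT$, the field $X$ is homotopic to $J$ applied to the outward normal
of~$F$. So the normal Euler number of $F$ relative to the framing $X$ is $s-1$.
If $f$ denotes the linking number in $Y$ of $\tT$ with its push-off along~$X$,
then $e(F)=s-1-f$. Since $X$ is a nowhere vanishing section of~$\txi$, and $\txi$
is a contact structure on~$-Y$, we have $\slk(\tT)=-f$. A Seifert surface of $T$
lifts to one of~$\tT$, so
\[ \slk(T)=\slk(\tT)=e(F)+1-s=1-s-\bfw^2.\]
Substituting this, (\ref{eqn:upstairs}) and (\ref{eqn:signature})
into~(\ref{eqn:ito}), we find
\[ 8d_3(\xi)=(2-\bfk^2-s)+3(s+\bfw^2)+2(1-s-\bfw^2)=\bfw^2-\bfk^2+4.\]
This completes the proof of Proposition~\ref{prop:quotient}.

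\begin{rem}
As a check on the signs, apply the formulas formally to the tree with a central
vertex of weight $-1$ and leaves of weights $-2,-3,-7$. Here $s=4$, $\bfk^2=-4$
and $\bfw^2=-12$. We obtain $\sigma=-8$, $\slk=9$ and $d_3=-1/2$. These are the
values for the pretzel knot $P(-2,3,7)$ with maximal self-linking number in
$(S^3,\xist)$.
\end{rem}

\subsection{The trees}
\label{subsection:compute-trees}
We prove Lemma~\ref{lem:trees}. The class $Z=\sum_i\mu_ix_i$ satisfies
$Z\cdot E_i=0$ for $i<N$ and $Z\cdot E_N=-1$. Evaluating on the vertices
of~$\Delta$, one checks that
\[ \bfk=\sum_{i=1}^Nx_i-2Z+y_1+y_2+y_3.\]
Therefore
\[ \bfk^2=-\sum_{i=1}^N(2\mu_i-1)^2-3=-s-8g.\]

Write $n_N$ for the number belonging to the vertex~$E$. Comparing the
coefficients of $x_j$ in $\bfk=-\sum_v(n_v+1)E_v$ gives
\[ n_j=2\mu_j-2+\sum_i(n_i+1),\]
where the sum runs over those $i<j$ for which $x_j$ occurs in~$E_i$. We have
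$n_1=2\mu_1-2>0$, and for $j>1$ the sum includes $i=j-1$. So all $n_j$ are
positive. The coefficients of $y_1,y_2,y_3$ give
\[ n_A=2n_N,\;\;\;n_B=3n_N,\;\;\;n_D=6n_N+1.\]

Finally, let $\bfw_0$ be the Wu class of~$\Delta_0$. The knot $K_{\Delta_0}$ has
double branched cover~$S^3$, so it is trivial, and (\ref{eqn:signature}) gives
$\bfw_0^2=-N$. The coefficient of $E_N$ in $\bfw_0$ is
\[ -\bfw_0\cdot Z\equiv Z^2\equiv\sum_i\mu_i\equiv0\pmod 2.\]
So $E_N$ does not occur in~$\bfw_0$, and $\bfw_0+A$ is a sum of distinct vertices
of~$\Delta$. It is characteristic, as one sees by evaluating on $E$, $A$, $B$
and~$D$. Hence $\bfw=\bfw_0+A$ and $\bfw^2=-N-3=-s$.\qed

\end{document}
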